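\documentclass[12pt]{amsart}
\usepackage{amssymb,latexsym}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\X}{\mathbb{X}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\B}{\textup{Bi}_p}
\newcommand{\F}{\mathbb{F}_p}
\newcommand{\Fs}{\mathbb{F}_p^{\times}}
\newcommand{\M}{\mathcal{M}_p}

\begin{document}

\baselineskip=17pt

\title[The maximum of cubic exponential sums]{A short proof of the tail bounds for the maximum of cubic exponential sums}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Lamzouri's upper and lower bounds for the distribution of the maximum of partial Birch sums. The upper bound is obtained with the optimal exponent of Autissier, Bonolis and Lamzouri. Its proof controls the maximum by autocorrelations of complete sums, and needs no estimate for short exponential sums and no union bound. It therefore also applies to Kloosterman sums averaged over a single parameter. The lower bound, with its explicit constant, comes from one weighted second moment.
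\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be an odd prime, and write $e(z)=\exp(2\pi iz)$ and $e_p(z)=e(z/p)$. The \emph{Birch sums}
$$\B(a):=\frac1{\sqrt p}\sum_{n\in\F}e_p(n^3+an)$$
are real, and lie in $[-2,2]$ by Weil's bound. Guided by his work on elliptic curves over $\F$, Birch \cite{Bi} predicted that their limiting distribution as $p\to\infty$ is the Sato--Tate law $\frac1\pi\sqrt{1-x^2/4}\,dx$, and Livn\'e \cite{Li} confirmed this. We are concerned with the corresponding incomplete sums. Put
$$\M(a):=\max_{x<p}\frac1{\sqrt p}\Big|\sum_{0\le n\le x}e_p(n^3+an)\Big|,\qquad
\Phi_p(V):=\frac{|\{a\in\Fs:\M(a)>V\}|}{p-1}.$$

Kowalski and Sawin \cite{KoSa} found the limiting law of $\M(a)$, and showed that its tail decays double exponentially. Lamzouri \cite[Theorem 1.1]{La} then obtained bounds that are uniform in $p$. For $V$ larger than an absolute constant and at most $\frac2\pi\log\log p-2\log\log\log p$, he proved that
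\begin{equation}\label{Old}
\exp\Big(-A_0e^{\pi V/2}\big(1+O(\sqrt Ve^{-\pi V/4})\big)\Big)\le\Phi_p(V)\le\exp\big(-Ce^{(\pi/2-\delta)V}\big).
\end{equation}
Here $C>0$ is a constant, $\delta=(4\pi-\pi^2)/(2\pi+8)$, and
$$A_0:=\exp\Big(-\gamma-1-\frac12\int_0^\infty\frac{f(t)}{t^2}\,dt\Big),\qquad f(t):=\log\ex(e^{t\X})-2t\cdot\mathbf 1_{t\ge1},$$
with $\gamma$ Euler's constant and $\X$ a Sato--Tate random variable. Autissier, Bonolis and Lamzouri \cite{ABL} removed $\delta$ from the upper bound. Recently Lebreton \cite{Le} showed that in fact $-\log\Phi_p(V)=A_0e^{\pi V/2}(1+O(1/V))$.

Our purpose is to give a short proof of \eqref{Old}, in the following stronger form.

\begin{thm}\label{Main}
There are absolute constants $B,C>0$ such that, if $p$ is a large prime and
\begin{equation}\label{Range}
B\le V\le\frac2\pi(\log\log p-\log\log\log p)-B,
\end{equation}
then
$$\exp\Big(-A_0e^{\pi V/2}\big(1+O(e^{-\pi V/4})\big)\Big)\le\Phi_p(V)\le\exp\big(-Ce^{\pi V/2}\big).$$
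\end{thm}

\begin{rem}
For large $p$, the range \eqref{Range} contains that of \eqref{Old}. The exponent $\pi/2$ in the upper bound is due to \cite{ABL}, and we do not recover Lebreton's sharper upper bound.
\end{rem}

As in the earlier works, the arithmetic input is that the joint moments of the shifts $\B(a-h)$ match those of independent Sato--Tate variables, up to an error of order $p^{-1/2}$. We derive this from the theorems of Deligne and Katz. We also keep two decisions made in \cite{La}: to separate low from high frequencies in the upper bound, which goes back to Bober, Goldmakher, Granville and Koukoulopoulos \cite{BGGK}, and to use the imaginary part of the sum up to $p/2$ in the lower bound.

The main simplification concerns the high frequencies. In \cite{La} and \cite{ABL}, these are cut into dyadic blocks, and the maximum of each block is estimated by a union bound over a net. An error of order $p^{-1/2}$ only permits nets of fewer than $\sqrt p$ points, so a second arithmetic input, on short exponential sums, is required to fill the gaps. A hypothesis on short sums is also made in \cite{Le}. We use instead the inequality
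\begin{equation}\label{Wiener}
\max_\alpha\Big|\sum_hy_he(\alpha h)\Big|^2\le\sum_hy_h^2+2\sum_{d\ge1}\Big|\sum_hy_hy_{h+d}\Big|,
\end{equation}
which follows, for any finitely supported real sequence, by opening the square. This device is classical. It is the first step of Weyl differencing, and is used in Wiener's construction of Brownian motion by Fourier series (see \cite[\S1.5]{IM}). Since $\alpha$ is absent from the right hand side, the joint moments are all that we need.

This has a consequence for the sums of $e_p(an+\overline n)$ with only $a$ varying. For that family the upper bound in \cite{La} is conditional, and the hypothesis of \cite{Le} is recorded there as open; the authors of \cite{ABL} average over a second parameter. Our upper bound applies to it unconditionally (Remark \ref{Kloosterman}).

For the lower bound, \cite{La} estimates high moments, discards an exceptional set of $a$, approximates the Laplace transform by a truncated Taylor series, and applies the saddle-point method. We use Cram\'er's exponential change of measure \cite{Cr} with Chebyshev's inequality, and put only the low frequencies in the exponential. The whole power series of the weight can then be averaged term by term, and the high frequencies enter only through their variance. (For large deviations of truncated sums in a general setting, see Granville and Lamzouri \cite{GL}.)

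In Section 2 we deduce the upper bound from two propositions. The first is proved in Section 3. Section 4 contains the input from algebraic geometry, and Section 5 uses it to prove the second proposition. The lower bound is proved in Section 6. All implied constants are absolute.

\section{The upper bound in Theorem \ref{Main}: Reduction to two estimates}

Let $y=(y_h)_{|h|<p/2}$ denote a point of the cube $[-2,2]^p$. We use two probability measures on this cube. Under $\pr_p$ we have $y_h=\B(a-h)$, with $a$ uniform in $\Fs$. Under $\pr$ the $y_h$ are independent Sato--Tate variables; in particular they are symmetric and have variance $1$. We write $\ex_p$ and $\ex$ for the two expectations, and put $\|F\|_q:=(\ex_p|F|^q)^{1/q}$.

For integers $1\le N\le p$, Fourier inversion gives
\begin{equation}\label{Completion}
\frac1{\sqrt p}\sum_{0\le n<N}e_p(n^3+an)=\sum_{|h|<p/2}\beta_h(N)\B(a-h),
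\end{equation}
where $\beta_h(N)=\frac1p\sum_{0\le n<N}e_p(hn)$. Thus $\beta_0(N)=N/p$, and since $1/(e^z-1)-1/z$ is bounded for $0<|z|\le\pi$,
\begin{equation}\label{Beta}
\beta_h(N)=\frac{e(hN/p)-1}{p(e(h/p)-1)}=\frac{e(hN/p)-1}{2\pi ih}+O\Big(\frac1p\Big)\qquad(1\le|h|<p/2).
\end{equation}

The low frequencies satisfy a bound that holds on the whole cube.

\begin{pro}\label{Head}
For all integers $k\ge1$, real $\alpha$, and $y_h\in[-2,2]$, we have
$$\Big|\sum_{1\le|h|\le k}\frac{e(\alpha h)-1}hy_h\Big|\le4\log k+O(1).$$
\end{pro}

The high frequencies are bounded on average.

\begin{pro}\label{Tail}
Let $p$ be a large prime and $1\le k\le(\log p)/(8\log\log p)$ an integer. Put
$$T_k^{\pm}:=\max_{\alpha\in\mathbb R}\Big|\sum_{k<h<p/2}\frac{e(\alpha h)}hy_{\pm h}\Big|.$$
Then $\|T_k^{\pm}\|_{4k}\ll1$.
\end{pro}

\begin{proof}[Proof of the upper bound of Theorem \ref{Main}]
Let $k$ be as in Proposition \ref{Tail}. By \eqref{Completion}, \eqref{Beta} and Proposition \ref{Head}, there is a constant $C_0>0$ such that
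$$\M(a)\le\frac2\pi\log k+T,\qquad\text{where }T:=\frac{T_k^++T_k^-}\pi+C_0.$$
Proposition \ref{Tail} gives $\|T\|_{4k}\le C_1$ for an absolute constant $C_1$, so Markov's inequality gives $\pr_p(T>eC_1)\le e^{-4k}$. Take $k=\lfloor\exp(\frac\pi2(V-eC_1))\rfloor$, which is admissible by \eqref{Range} if $B$ is large enough. Then $\Phi_p(V)\le e^{-4k}$ and $k\gg e^{\pi V/2}$, as required.
\end{proof}

\section{A bound for the low frequencies: Proof of Proposition \ref{Head}}

A more precise estimate is proved in \cite[Theorem 2.1]{ABL}, and a majorant close to the one below appears in \cite[Section 2]{Le}.

Call the sum $W$, and choose real $u,v$ with $u^2+v^2=1$ and $|W|=u\re W+v\im W$. Grouping $h$ with $-h$ and writing $t_h=2\pi\alpha h$, we get
$$|W|=\sum_{h=1}^k\frac{u(\cos t_h-1)(y_h-y_{-h})+v(\sin t_h)(y_h+y_{-h})}h.$$
For every real $t$, both $|u|(1-\cos t)$ and $|v\sin t|$ are at most $1-|u|\cos t$: the first because $|u|\le1$, the second by the Cauchy--Schwarz inequality. As $|y_h-y_{-h}|+|y_h+y_{-h}|\le4$, it follows that
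$$|W|\le4\sum_{h=1}^k\frac1h-4|u|\sum_{h=1}^k\frac{\cos t_h}h.$$
It remains to bound the last sum from below. With $r=1-1/k$, each of $\sum_{h\le k}(1-r^h)/h$ and $\sum_{h>k}r^h/h$ is at most $1$. Therefore
$$\sum_{h=1}^k\frac{\cos t_h}h\ge\sum_{h=1}^\infty\frac{r^h\cos t_h}h-2=-\log|1-re(\alpha)|-2\ge-\log2-2,$$
and the proposition follows. \qed

\section{Joint moments of Birch sums: The input from algebraic geometry}

For a power series $F$ in the variables $y_h$, let $\|F\|_*$ be the number obtained by replacing each coefficient by its absolute value and each variable by $2$. This norm is submultiplicative, so $\|e^F\|_*\le e^{\|F\|_*}$. When $\|F\|_*$ is finite, the series converges uniformly on the cube.

\begin{lem}\label{Transfer}
If $p\ge17$ and $\|F\|_*<\infty$, then $|\ex_pF-\ex F|\le\|F\|_*/\sqrt p$.
\end{lem}

This is a form of a known estimate: see Kowalski and Sawin \cite[Section 2]{KoSa} for monomials of fixed degree, and Perret-Gentil \cite{Pe} and \cite[Lemma 4.1]{La} for uniformity in the degree. We follow the argument of \cite{KoSa}, keeping track of the constant so as to cover every degree. It rests on three standard results about lisse $\ell$-adic sheaves on the affine line over $\F$.

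\begin{enumerate}
\item[(a)] (Katz \cite[Theorems 17 and 19, Corollary 20]{Ka1}.) Let $p>7$, and let $\mathcal S$ be the Fourier transform of the Artin--Schreier sheaf $\mathcal L_{e_p(x^3)}$, normalized to have trace function $\B$. It is lisse of rank $2$ and pure of weight $0$, and its only slope at infinity is $3/2$. It has $\mathrm{SL}_2$ as both geometric and arithmetic monodromy group.

\item[(b)] (The Goursat--Kolchin--Ribet criterion \cite[\S1.8]{Ka3}.) Suppose that $n$ lisse sheaves of rank $2$ have geometric monodromy group $\mathrm{SL}_2$, and that none is geometrically isomorphic to the twist of another by a lisse sheaf of rank $1$. Then their direct sum has geometric monodromy group $\mathrm{SL}_2^n$.

\item[(c)] (Deligne's theorem \cite[Th\'eor\`eme 3.3.1]{De}, with the trace and Euler--Poincar\'e formulas; see \cite[Chapters 2 and 3]{Ka2}.) Let $\mathcal T$ be lisse and pure of weight $0$, with trace function $t_{\mathcal T}$. Suppose that its geometric and arithmetic monodromy groups coincide, and let $m$ be the dimension of their space of invariants. Then
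$$\Big|\sum_{a\in\F}t_{\mathcal T}(a)-mp\Big|\le\big(\operatorname{Swan}_\infty\mathcal T-\operatorname{rank}\mathcal T+m\big)\sqrt p.$$
\end{enumerate}

\begin{proof}[Proof of Lemma \ref{Transfer}]
By linearity we may take $F=y_{h_1}\cdots y_{h_r}$, so that $\|F\|_*=2^r$. Let $\mathcal S_h$ be the translate of $\mathcal S$ with trace function $\B(a-h)$. It is the normalized Fourier transform of $\mathcal L_{e_p(x^3-hx)}$.

Suppose that $\mathcal S_h\simeq\mathcal S_{h'}\otimes\mathcal L$ geometrically, with $\mathcal L$ lisse of rank $1$. Taking determinants shows that $\mathcal L^{\otimes2}$ is geometrically trivial. So is $\mathcal L$, because the affine line over $\overline{\mathbb F}_p$ has no connected \'etale double cover. By Fourier inversion $\mathcal L_{e_p((h-h')x)}$ is then geometrically trivial, which forces $h\equiv h'\pmod p$. Hence, by (a) and (b), both monodromy groups of $\bigoplus_{|h|<p/2}\mathcal S_h$ equal $\mathrm{SL}_2^p$.

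We may therefore apply (c) to $\mathcal T=\mathcal S_{h_1}\otimes\cdots\otimes\mathcal S_{h_r}$. The trace of a Haar-random element of $\mathrm{SU}_2$ has the Sato--Tate law, so integrating the character of $\mathcal T$ over $\mathrm{SU}_2^p$ gives $m=\ex F$. The slopes of $\mathcal T$ at infinity are at most $3/2$, and the invariant part has slope $0$, so $\operatorname{Swan}_\infty\mathcal T\le\frac32(2^r-m)$. Thus the average of $t_{\mathcal T}$ over $\F$ is within $2^{r-1}/\sqrt p$ of $\ex F$. Omitting $a=0$ changes this average by at most $2^{r+1}/p\le2^{r-1}/\sqrt p$.
\end{proof}

\section{A bound for the high frequencies: Proof of Proposition \ref{Tail}}

We treat $T_k^+$; for $T_k^-$, replace $y_h$ by $y_{-h}$ throughout. For an integer $N>k$, let $I$ be the set of integers in $(k,\min(N,p/2)]$, put $n=|I|$, and define
$$U_N:=\max_{\alpha\in\mathbb R}\Big|\sum_{h\in I}y_he(\alpha h)\Big|,\qquad\rho_d:=\sum_{h:\ h,\,h+d\in I}y_hy_{h+d}\quad(1\le d<n).$$

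Expand $\rho_d^{2k}$ as a sum of monomials $\prod_{j=1}^{2k}y_{h_j}y_{h_j+d}$. Suppose that some integer occurs an odd number of times among the $h_j$, and let $h$ be the least one. Then $h-d$ occurs an even number of times, so $y_h$ has odd exponent and the monomial has mean zero under $\pr$. In every other tuple the $h_j$ can be matched in equal pairs. There are at most $1\cdot3\cdots(2k-1)\,n^k\le(kn)^k$ such tuples, and each contributes at most $4^{2k}$. Since $\|\rho_d\|_*\le4n$, Lemma \ref{Transfer} gives
\begin{equation}\label{Auto}
\ex_p\big(\rho_d^{2k}\big)\le4^{2k}(kn)^k+(4n)^{2k}p^{-1/2}.
\end{equation}
Our assumption on $k$ says that $p^{1/(4k)}\ge(\log p)^2$, so
$$\|\rho_d\|_{2k}\le4\sqrt{kn}+\frac{4n}{(\log p)^2}.$$
By \eqref{Wiener} and Minkowski's inequality,
$$\|U_N\|_{4k}^2=\|U_N^2\|_{2k}\le4n+2\sum_{1\le d<n}\|\rho_d\|_{2k}\ll k^{1/2}n^{3/2}+\frac{n^2}{(\log p)^2}.$$
Finally, the identity $1/h=\sum_{N\ge h}1/(N(N+1))$ shows that $T_k^+\le\sum_{N>k}U_N/N^2$. As $n\le\min(N,p)$, we conclude that
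$$\|T_k^+\|_{4k}\ll k^{1/4}\sum_{N>k}\frac1{N^{5/4}}+\frac1{\log p}\sum_{N\ge1}\frac{\min(N,p)}{N^2}\ll1.$$
This proves the proposition, and with it the upper bound of Theorem \ref{Main}. \qed

\begin{rem}\label{Kloosterman}
So far Lemma \ref{Transfer} has been used only in \eqref{Auto}, for monomials of degree $r=4k\le(\log p)/(2\log\log p)$. An error $O(c^r/\sqrt p)$ for these monomials, with any fixed $c$, would do equally well. Such an estimate is known for the normalized Kloosterman sums $y_h=\mathrm{Kl}_p(a-h)\in[-2,2]$, with $a$ uniform in $\Fs$ (see \cite{Pe} and \cite[\S1.2]{Le}). Hence the upper bound of Theorem \ref{Main} also holds for
$$\max_{x<p}\frac1{\sqrt p}\Big|\sum_{1\le n\le x}e_p(an+\overline n)\Big|,$$
where $n\overline n\equiv1\pmod p$.
\end{rem}

\section{The lower bound in Theorem \ref{Main}}

Take $N=(p+1)/2$ in \eqref{Completion} and \eqref{Beta}. Since $e(hN/p)=(-1)^h+O(|h|/p)$, we obtain, with $y_h=\B(a-h)$,
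\begin{equation}\label{Half}
Y:=\frac\pi{2\sqrt p}\im\sum_{0\le n\le p/2}e_p(n^3+an)=\sum_{1\le|h|<p/2}c_hy_h,\qquad c_h=\frac{\mathbf 1_{h\text{ odd}}}{2h}+O\Big(\frac1p\Big).
\end{equation}
We have $\M(a)\ge2Y/\pi$, and the lower bound will follow from the next result.

\begin{thm}\label{Lower}
There is an absolute constant $C_2>0$ such that, if $p$ is a large prime and $C_2\le s\le(\log p)/(8\log\log p)$, then
$$\pr_p\Big(Y>\log\frac s{A_0}-\frac{C_2}{\sqrt s}\Big)\ge\exp\big(-s-C_2\sqrt s\big).$$
\end{thm}

\begin{proof}[Proof of the lower bound of Theorem \ref{Main}]
Put $s_0=A_0e^{\pi V/2}$ and $s=s_0\exp(C_2/\sqrt{s_0})$, so that $s=s_0+O(\sqrt{s_0})$. This value is admissible by \eqref{Range} if $B$ is large enough, and $\log(s/A_0)-C_2/\sqrt s\ge\pi V/2$. Hence $\Phi_p(V)\ge\exp(-s_0+O(\sqrt{s_0}))$, which is the stated bound.
\end{proof}

For $s$ as in Theorem \ref{Lower}, define
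$$Z:=\sum_{\substack{|h|\le s^2\\ h\text{ odd}}}\frac{y_h}{2h},\qquad R:=\sum_{s^2<|h|<p/2}c_hy_h,\qquad\Lambda(u):=\log\ex(e^{uZ}).$$
Then $Y=Z+R+O(s^2/p)$ by \eqref{Half}. The constant $A_0$ arises from the following Riemann sum computation, a differentiated version of \cite[Proposition 6.3]{La}.

\begin{lem}\label{Cumulant}
We have
$$\Lambda(s)=s\log\frac s{A_0}-s+O(\log^2s),\qquad\Lambda'(s)=\log\frac s{A_0}+O\Big(\frac{\log s}s\Big),\qquad\Lambda''(s)\ll\frac1s.$$
\end{lem}

\begin{proof}
The function $L(t):=\log\ex(e^{t\X})$ is smooth and even, with $L(0)=L'(0)=0$. For $t\ge1$ and $j=0,1,2$,
$$J_j:=\ex\big((2-\X)^je^{t(\X-2)}\big)=\frac1{2\pi}\int_0^4w^{j+1/2}\sqrt{4-w}\,e^{-tw}\,dw\asymp t^{-j-3/2}.$$
In this range $f=\log J_0$, $f'=-J_1/J_0$ and $f''=J_2/J_0-(J_1/J_0)^2$, where derivatives at $t=1$ are taken from the right. Hence, for all $t>0$,
\begin{equation}\label{fBounds}
f'(t)\ll\min(t,1/t),\qquad f''(t)=L''(t)\ll\frac1{1+t^2}.
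\end{equation}

In the rest of the proof, $h$ runs over odd positive integers. By independence, $\Lambda(u)=2\sum_{h\le s^2}L(u/2h)$. Thus $\Lambda(2)\ll1$, and $\Lambda''(s)\ll\sum_h(h^2+s^2)^{-1}\ll1/s$.

Now let $2\le u\le s$, and put $\phi(t)=tf'(t)$. As $L'(t)=f'(t)+2\cdot\mathbf 1_{t\ge1}$,
$$\Lambda'(u)=\sum_{h\le u/2}\frac2h+\frac2u\sum_{h\le s^2}\phi\Big(\frac u{2h}\Big).$$
The first sum is $\log u+\gamma+O(1/u)$. By \eqref{fBounds} we have $\phi(t)\ll\min(t^2,1)$, so extending the second sum to all $h$ changes it by $O(1)$. Also $\phi'(t)\ll1/(1+t)$ away from the jump at $t=1$, so $\phi$ has total variation $O(\log u)$ on $[0,u]$. Comparing the term of index $h$ with the mean of $\phi(u/2x)$ over $h\le x\le h+2$, we find
$$\sum_{h\le s^2}\phi\Big(\frac u{2h}\Big)=\frac12\int_0^\infty\phi\Big(\frac u{2x}\Big)dx+O(\log u)=\frac u4\int_0^\infty\frac{f'(t)}t\,dt+O(\log u).$$
Since $f$ jumps by $-2$ at $t=1$, integration by parts shows that the last integral is $2+\int_0^\infty f(t)t^{-2}\,dt$. By the definition of $A_0$, this gives
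$$\Lambda'(u)=\log\frac u{A_0}+O\Big(\frac{\log u}u\Big).$$
Taking $u=s$ gives the estimate for $\Lambda'(s)$, and integrating over $[2,s]$ gives the one for $\Lambda(s)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Lower}]
Put $\mu=\Lambda'(s)$ and $\eta=K/\sqrt s$, where $K\ge1$ is a constant, and let
$$Q:=\eta^2-(Z-\mu)^2-R^2.$$
Under the probability measure $e^{sZ-\Lambda(s)}d\pr$, the variable $Z$ has mean $\mu$ and variance $\Lambda''(s)$. The law of $R$ is the same as under $\pr$, since $R$ and $Z$ involve different coordinates. Moreover $\ex(R^2)=\sum_{s^2<|h|<p/2}c_h^2\ll s^{-2}$. So by Lemma \ref{Cumulant} we can fix an absolute $K$ for which
$$\ex\big(Qe^{sZ}\big)=\big(\eta^2-\Lambda''(s)-\ex(R^2)\big)e^{\Lambda(s)}\ge\tfrac34\eta^2e^{\Lambda(s)}.$$

We have $\|Z\|_*=2\log s+O(1)\le3\log s$ for large $s$, and $\|Q\|_*\ll(\log p)^2$. As $s\log s\le\frac18\log p$, Lemma \ref{Transfer} shows that replacing $\ex$ by $\ex_p$ changes the left hand side by
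$$\ll(\log p)^2e^{3s\log s}p^{-1/2}\le(\log p)^2p^{-1/8}.$$
Now $\eta^2\ge1/\log p$, and $\Lambda(s)\ge0$ by Jensen's inequality. Hence, for large $p$,
$$\ex_p\big(Qe^{sZ}\big)\ge\tfrac12\eta^2e^{\Lambda(s)}.$$

Wherever $Q>0$ we have $|Z-\mu|<\eta$ and $|R|<\eta$, and in particular $Qe^{sZ}\le\eta^2e^{s(\mu+\eta)}$. Therefore, by Lemma \ref{Cumulant},
$$\pr_p(Q>0)\ge\tfrac12\exp\big(\Lambda(s)-s\mu-s\eta\big)=\exp\big(-s+O(\sqrt s)\big).$$
On the same event, $Y=Z+R+O(s^2/p)=\log(s/A_0)+O(1/\sqrt s)$. The theorem follows on taking $C_2$ large enough.
\end{proof}

\end{document}
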